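\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\tN}{\mathsf N}
\newcommand{\tI}{\mathsf I}
\newcommand{\tT}{\mathsf T}

\begin{document}

\title{Local classification of singular hexagonal 3-webs:\\ the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the germs of hexagonal 3-webs in the complex plane defined by a binary cubic form that does not vanish at the base point. In contrast with Agafonov's classification, we assume

1) nothing about the poles of the Chern connection,

2) nothing about infinitesimal symmetries.\\
Either the germ has a distinguished pair of flat coordinates, which yields a normal form polynomial in one variable, or it is obtained by surgery from one of 27 weighted homogeneous equations. For 24 of these the surgery amounts to a polynomial substitution.
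\end{abstract}

\section{Introduction}

A binary cubic form
\begin{equation}\label{binary}
K_3dy^3+K_2dy^2dx+K_1dy\,dx^2+K_0dx^3=0
\end{equation}
with holomorphic coefficients and with discriminant not identically zero defines three families of curves in $(\mathbb C^2,0)$, called a {\bf 3-web}. As in \cite{Ac}, we always assume that some $K_i$ is non-zero at the origin. Two germs are equivalent if a biholomorphism germ carries one to the other. The web is {\bf hexagonal}, or {\bf flat}, if it is equivalent to three families of parallel lines near every point where its three directions are distinct. What remains to be classified are the {\bf singular} germs, for which two or three directions coincide at the origin.

\begin{example}{\rm With $p=dy/dx$, the equations $p^3+xp-y=0$ and $p^3+2xp+y=0$ have hexagonal webs of solutions. Both are invariant under the flow of $2x\partial_x+3y\partial_y$. The Chern connection form is holomorphic for the second equation and has a pole for the first.}
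\end{example}

\begin{example}\label{expull}{\rm Replace $x$ in the first equation by $z=x^2+\varphi(y)$, where $\varphi(0)=0$. The web
$$dy^3+z\,dy\,dz^2-y\,dz^3=0$$
is again hexagonal and of the form (\ref{binary}). We shall see that $\varphi$ is an invariant up to scaling, and that the web has no infinitesimal symmetry unless $\varphi=0$.}
\end{example}

Agafonov \cite[Theorems 9 and 10]{Ac} classified the singular hexagonal germs that have both a holomorphic Chern connection and an infinitesimal symmetry. He also observed that hexagonality alone leaves a much larger class. The aim of this paper is {\it to classify all singular hexagonal germs {\rm(\ref{binary})}, with neither of these two hypotheses.}

The classification is governed by a meromorphic function $j$, which records the position of a transversal direction with respect to the web. We call the germ {\bf split} if $j$ has a limit at the origin. Theorem \ref{splitTH} gives normal forms for the split germs. Theorem \ref{mainTH} gives normal forms and a complete set of invariants for all the others. The invariants are one of 27 pairs of polynomials $(a,b)$, a weight, a family of functions of one variable called the profile, and, for one pair, two more constants. For 24 of the 27 pairs the normal form is simply
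$$dy^3+a(y/F)\,dy\,dF^2+b(y/F)\,dF^3=0,$$
where $F$ or $F^2$ is a Weierstrass polynomial in $x$ with no factors of low multiplicity (Corollary \ref{explicit}). Two families of normal forms involve abelian integrals whose periods are required to be constant. We do not solve this condition in closed form.

The closest earlier work is \cite{Ac}. The 27 weighted homogeneous equations already occur there; what is new is that they control the germs having no symmetry at all. Normal forms under regularity or genericity conditions were obtained in \cite{Ai,Ag}, and symmetries of implicit webs were studied in \cite{He}. The alternative for curves of double roots in Lemma \ref{types} is a case of a criterion of Mar\'{\i}n and Pereira \cite{MP}. Lemma \ref{kostov} is a case of Kostov's versality theorem \cite{Ko}. Webs with holomorphic Chern connection are related to Frobenius 3-folds \cite{Aw}. In the corresponding theory of $F$-manifolds, Basalaev and Hertling \cite{BH} gave normal forms that do not require an Euler field; we do not use their results.

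Below, a unit is a non-vanishing holomorphic function, and $f\asymp g$ means that $|f/g|$ is bounded above and away from zero. All webs are hexagonal.

\section{Chern connection and abelian relations}

We use Blaschke's formalism \cite{Bl} in the notation of \cite{Ac}. Coordinates are {\bf admissible} if $\partial_y$ is not a web direction. Then (\ref{binary}) is a monic cubic equation for $p$, with roots $p_1,p_2,p_3$. Straightening the foliation whose slope is the mean of the roots gives the {\bf reduced} form
\begin{equation}\label{cub}
p^3+A(x,y)p+B(x,y)=0 .
\end{equation}
Put $D=4A^3+27B^2$ and $\Delta=\{D=0\}$. Off $\Delta$ the web has {\bf abelian integrals} $u=(u_1,u_2,u_3)$ with sum zero:
$$du_1=k(p_2-p_3)(dy-p_1dx)\quad\text{and cyclically.}$$
They are unique up to additive constants and a common factor. Analytic continuation permutes the $du_i$ and multiplies them by a constant. Linear combinations of the $u_i$ are called {\bf flat coordinates}.

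The Chern connection form is $\gamma=-dk/k=g\,dx+h\,dy$. The forms $du_i$ are closed iff $p_{i,x}-(p_i^2)_y-gp_i+hp_i^2$ does not depend on $i$. Multiplying by $1,p_i,p_i^2$ and summing over $i$, we rewrite this as
\begin{equation}\label{system}
A_x=2B_y+2gA-3hB,\qquad B_x=-\tfrac23AA_y+3gB+\tfrac23hA^2 .
\end{equation}
As a linear system for $g,h$ it has determinant $D/3$. So $\gamma$ is meromorphic with poles in $\Delta$, and hexagonality means $d\gamma=0$.

The point $[v]=[u_{1,y}:u_{2,y}:u_{3,y}]=[p_2-p_3:p_3-p_1:p_1-p_2]$ lies on a projective line on which $S_3$ acts. Its image under the quotient map is
$$j=4A^3/D .$$
We define $j$ by the same function of $[v]$ in all admissible coordinates. Replacing $\partial_y$ by $\alpha\partial_y+\beta\partial_x$ multiplies $v_i$ by $\alpha-\beta p_i$. At a triple root these three factors have the same non-zero limit, and at a double root $j=\infty$ in all admissible coordinates. Hence {\it for a singular germ, the limit of $j$ along a curve through the origin does not depend on the coordinates.}

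\begin{definition}
A singular germ is split if $j$ or $1/j$ is holomorphic at the origin.
\end{definition}

\begin{lemma}\label{splitLM}
Suppose that $j$ maps a domain holomorphically into a sufficiently small neighbourhood of $j_*\in\mathbb P^1$. Then there are flat coordinates $X,Y$ in which the web is $C(dY,dX)=0$, where $C$ and an integer $e$ are as follows:
$$
\begin{array}{c|c|c|c|c}
j_*&0&1&\infty&\text{other}\\ \hline
C&dY^3+dX^3&dY(dY^2-dX^2)&dX(dY^2-dX^2)&dX\,dY(dX+dY)\\
e&3&2&2&1
\end{array}
$$
\begin{enumerate}
\item The slope $q=-Y_x/Y_y$ is holomorphic, $q=O(\max|p_i|)$, and $d\log Y_y$ is meromorphic.
\item The form $\theta=dX/Y_y$ is locally bounded and $\theta^e$ is holomorphic. If $e>1$, then $\theta(\partial_y)=0$ where $j=j_*$.
\item If $j_*\ne\infty$, then $p_i-p_l\asymp\theta(\partial_x+q\partial_y)$ for $i\ne l$. If $j_*=\infty$, then $X=u_3$, the root $p_3$ is holomorphic, and $j\,\theta(\partial_y)^2$ is a unit depending only on $1/j$.
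\end{enumerate}
\end{lemma}
{\it Proof:} The point $[v]$ stays in a small disc about a point $[c]$ over $j_*$. So the monodromy permutes the roots by elements of the stabilizer of $[c]$, which is cyclic of order $e$. For $e>1$ let $X,Y$ be its eigenfunctions, with $X(c)=0$. Up to constant factors, $(X,Y)$ is $(u_3,u_1-u_2)$ for $j_*=\infty$ and $(u_1-u_2,u_3)$ for $j_*=1$. For $j_*=0$ we have $u_i=\omega^iY+\omega^{-i}X$ with $\omega=\exp(2\pi\sqrt{-1}/3)$. For $e=1$ take $(X,Y)=(u_2,u_1)$.

In all cases $v_i=O(Y_y)$, and therefore $u_{i,x}=-p_iv_i=O(p_iY_y)$. So $q$ and $\theta^e$ are single-valued and locally bounded off $\Delta$, hence holomorphic. The form $d\log Y_y$ is single-valued, and $Y_y/k$ is linear in the roots; so this form is meromorphic. The remaining claims follow by expressing $p_i$ and $[v]$ through $\theta$. \hfill$\Box$

\medskip
Locally we may straighten the foliation of slope $q$. Then $dY=\phi(y)dy$, with $\phi'/\phi$ meromorphic. If $j_*=\infty$, then likewise $dX=\chi(z)dz$ for a holomorphic submersion $z$, and $1/j$ is $\chi(z)^2/\phi(y)^2$ times a unit. For $j_*=\infty$ and reduced coordinates we also have
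\begin{equation}\label{qformula}
q=-\frac{p_3}2+\frac{(p_1-p_2)^2}{6p_3},\qquad A=-\tfrac34p_3^2-\tfrac14(p_1-p_2)^2 .
\end{equation}

\begin{lemma}\label{polar}
Every polar curve of $j$ is an integral curve of the web.
\end{lemma}
{\it Proof:} Near a generic point of the curve, $\chi(z)^2/\phi(y)^2$ can vanish only on $\{z=0\}$ or $\{y=0\}$. Where it vanishes, the web is $dz\,dy^2=0$. \hfill$\Box$

\begin{lemma}\label{types}
A component of $\Delta$ along which $D$ has order $n\le4$ is of one of the following types:
$$
\begin{array}{c|l|c|c}
\text{type}&\text{along the curve}&\nu&\mu\\ \hline
\tN_n&\text{double root, the simple direction is tangent}&1+n/2&0\\
\tI_n&\text{double root, the double direction is tangent}&1-n/2&n/2\\
\tT_n^+&\text{triple root, transverse direction, }n\ge2&1+n/6&n/6\\
\tT_n^-&\text{triple root, tangent direction, }n\ge2&1-n/6&n/3
\end{array}
$$
Near a generic point there are coordinates $(\sigma,\tau)$, the curve being $\tau=0$, such that $X,Y$ are $\sigma$ and $\tau^\nu$, in some order and up to additive constants. For $\tI_2$ read $c\log\tau$, $c\neq0$, in place of $\tau^\nu$; for $\tI_4$ a logarithm may have to be added. The form $\gamma$ has at most a logarithmic pole, with residue $\mu$. The curve is polar for $j$ exactly when its type is $\tN$ or $\tI$.
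\end{lemma}
{\it Proof:} $\bullet$ {\it Double root.} Here $j=\infty$ and $y,z$ are coordinates. Either $\phi$ is a unit and $\chi^2$ has order $n$, or $\chi$ is a unit and $\phi^{-2}$ has order $n$. Integration gives the claim.

$\bullet$ {\it Triple root.} Since $n\le4$, the orders of $A^3$ and $B^2$ differ, so $j$ is $0$ or $1$ on the curve. Write $\theta=\theta_1(dx+R\,dy)$ in coordinates with $q=0$. Then $R$ is meromorphic, and $\theta_1$ has order $n/6<1$ by Lemma \ref{splitLM}.

If the curve is transverse to $dy=0$, take it to be $x=0$. Then $\phi$ is a unit and $X=X_0(y)+x^{1+n/6}\cdot\text{unit}$. The function $X_0$ is constant because $dX^e$ is single-valued.

If the curve is $y=0$, boundedness of $\theta$ makes $R$ holomorphic. Closedness of $\phi\theta$ gives $\partial_y\log(\phi\theta_1)=R_x+R\,\partial_x\log\theta_1$, which is holomorphic. So $X_x=\phi\theta_1$ is a unit and $\phi=y^{-n/6}\cdot\text{unit}$.

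In all cases the Jacobian of $(u_1,u_2)$ is $\pm k^2\sqrt{-D}\asymp\tau^{\nu-1}$. Hence $k=\tau^{-\mu}\cdot\text{unit}$ with $\mu=n/4+(1-\nu)/2$. \hfill$\Box$

\section{Split germs}

We call $x^n+P_2(y)x^{n-2}+\dots+P_n(y)$, with $P_i$ holomorphic and $P_i(0)=0$, a {\bf normalized polynomial}.

\begin{lemma}\label{sphere}
Let $\zeta(x,y)$ be holomorphic near $\{|x|=\rho,\ y=0\}$, with $\zeta(x,0)=x$. There is a unique function $x'(x,y)$, holomorphic near $\{|x|\le\rho,\ y=0\}$ and with $x'(x,0)=x$, such that $\zeta$ extends to the exterior of the disc as a function of $x'$ of the form $x'+O(1/x')$.
\end{lemma}
{\it Proof:} Glue the disc $|\zeta|\ge\rho$, including $\infty$, to the $x$-disc. We obtain a holomorphic family of Riemann spheres, which is locally trivial \cite{FG}. Let $x'$ be the affine coordinate with $x'=\zeta+O(1/\zeta)$ at infinity. \hfill$\Box$

\begin{lemma}\label{kostov}
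Let $G$ be a holomorphic germ such that $G(x,0)$ has order $n$. A change $x\mapsto x'(x,y)$ brings $G\,dx^e$, on the lines $y={\rm const}$, to the form $P\,dx'^e$ with $P$ a normalized polynomial of degree $n$. A change of $x$ relating two such forms is affine in $x$.
\end{lemma}
{\it Proof:} First arrange $G(x,0)=x^n$. Near a small circle the implicit function theorem gives $\zeta=x(1+O(y))$ with
$$\int G^{1/e}dx=\frac{\zeta^{1+n/e}}{1+n/e}+c(y)\log\zeta ,$$
where $c=0$ unless $e\mid n$. So $G\,dx^e$ extends to the spheres of Lemma \ref{sphere} with a single pole, at infinity. It is therefore polynomial in $x'$, and a translation normalizes the polynomial.

If $P\,dx^e=P'dx'^e$, the relation between the two primitives continues $x'(x,y)$ to all $|x|\ge\rho$, with linear growth. So $x'$ is affine in $x$. \hfill$\Box$

\begin{theorem}\label{splitTH}
Every split germ is equivalent to $C(dy,\theta)=0$, where $C$ and $e$ are given by Lemma \ref{splitLM} for $j_*=j(0)$, and
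$$\theta=(y^mP)^{1/e}(dx+R\,dy).$$
Here $m\ge0$ is an integer, $P$ is a normalized polynomial, $R$ is a meromorphic germ rational in $x$, and
\begin{equation}\label{closed}
P_y+e\,\frac{\psi'}{\psi}\,P=RP_x+eR_xP
\end{equation}
for a function $\psi(y)$ with $\psi'/\psi$ meromorphic. The form $\theta^e$ is holomorphic, and:
\begin{itemize}
\item if $e=1$, then $\theta(0)=c\,dy$ with $c\ne0,-1$;
\item if $e>1$, then $\theta(0)=0$;
\item if $j(0)=\infty$, then in addition $R$ or $1/R$ is holomorphic, and the common factor of the coefficients of $C(dy,\theta)$ is to be removed.
\end{itemize}
Conversely, all such data define a split hexagonal germ. Any equivalence between two of these normal forms, matching the foliations $dy=0$ if $e=1$, has the form $(x,y)\mapsto(\alpha(y)x+\beta(y),\delta(y))$.
\end{theorem}
{\it Proof:} Apply Lemma \ref{splitLM} and arrange $dY=\phi(y)dy$. Write $\theta(\partial_x)^e=y^mG$ with $G(x,0)\not\equiv0$, and apply Lemma \ref{kostov} to $G$. With $\psi=y^{m/e}\phi$, equation (\ref{closed}) says that
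$$dX=\psi P^{1/e}(dx+R\,dy)$$
is closed. For fixed $y\neq0$ it is a linear ODE for $R$. Its singular points are regular, and the finite ones lie in the small disc on which $R$ is meromorphic. So $R$ is rational in $x$. The three conditions restate Lemma \ref{splitLM}, together with the fact that a singular germ with $j(0)\ne\infty$ has a triple root.

Conversely, $\phi\,dy$ and $\phi\,\theta$ are closed, so the web is hexagonal. The three conditions make the cubic form holomorphic, and non-zero and degenerate at the origin. They also make $[v]$ converge.

An equivalence preserves $j(0)$ and multiplies $dX$ and $dY$ by constants. Hence the new $y$ depends only on $y$, and $P\,dx^e$ is preserved up to a unit depending on $y$. Lemma \ref{kostov} gives the last claim. \hfill$\Box$

\medskip
It remains to describe the solutions of (\ref{closed}). For fixed $y\ne0$, the {\bf branch points} of $X$ are the zeros of $P$ whose multiplicity is not divisible by $e$. The differences between the values of $X$ at branch points, on all sheets, are its {\bf periods}.

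\begin{proposition}\label{periods}
The values of $X$ at the branch points do not depend on $y$. Up to constants, one of the following holds.
\begin{enumerate}
\item There are no branch points. Then $P=P_*^e$ and $X=X_0(y)+\psi\int_0^xP_*dx$, with $X_0'/\psi$ meromorphic.
\item There are branch points and all periods vanish. Then $X=\psi f^{1/e}$, where $f$ is a normalized polynomial all of whose irreducible factors have multiplicity at least $e$.
\item Some period is non-zero. Then $1/\psi$ is an integral of $P^{1/e}dx$ between two branch points.
\end{enumerate}
The formulas in 1 and 2 solve {\rm(\ref{closed})} for every choice of $\psi,P_*,X_0,f$ as described.
\end{proposition}
{\it Proof:} A loop around a branch point where $X=c(y)$ replaces $X$ by $\omega X+(1-\omega)c(y)$, with $\omega^e=1$, $\omega\ne1$. So $R=X_y/X_x$ is single-valued near this point iff $c$ is constant. This gives the first claim and case 3, and case 1 is immediate. In case 2 we may take $c=0$. Then $f=(X/\psi)^e$ is entire in $x$ and of polynomial growth. Finally, $(\partial_xf^{1/e})^e$ is a constant multiple of $f_x^e/f^{e-1}$, which is a polynomial iff all roots of $f$ have multiplicity at least $e$. \hfill$\Box$

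\medskip
\noindent{\bf Remark.} Case 3 occurs: take $e=3$, $P=x^3-y$, $\psi=y^{-2/3}$, $R=-x/(3y)$ and $m\ge4$. For a double root one may take $z$ as the coordinate $x$, and the normal form becomes $dx\,(dy^2-x^n\phi(y)^{-2}dx^2)=0$ with $\phi^{-2}$ holomorphic.

\section{Weighted homogeneous ODEs}

\subsection{The models}

Let $a(s)$, $b(s)$ be polynomials with $\deg a\le1$ and $\deg b\le2$. For rational $w\geq1$ consider the equation
$$M_w:\qquad p^3+w^2x^{2w-2}a(y/x^w)\,p+w^3x^{3w-3}b(y/x^w)=0 .$$
It is the pull-back of $M_1$ by $x\mapsto x^w$. Put $D_0=4a^3+27b^2$ and $j_0=4a^3/D_0$. If $D_0\not\equiv0$, its degree $d$ is $0,2,3$ or $4$. We call the zeros $s_i$ of $D_0$ {\bf special points}.

Suppose that $M_1$ is flat and $d>0$. Each special point has a type and a residue $\mu_i$, given by Lemma \ref{types} for the line $y=s_ix$. With $s=y/x$ we have $\gamma=(1-\kappa)\,dx/x+H(s)\,ds$, where the constant $\kappa$ is the degree of homogeneity of the $du_i$. System (\ref{system}) becomes
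\begin{equation}\label{homsys}
\begin{aligned}
H\,(2sa+3b)&=sa'+2b'+2(1-\kappa)a,\\
H\,(9sb-2a^2)&=3sb'-2aa'+9(1-\kappa)b .
\end{aligned}
\end{equation}
Compare leading terms, in the first equation if $d=3$ and in the second otherwise. This gives $H(\infty)=0$ and
\begin{equation}\label{kappa}
H=\sum\frac{\mu_i}{s-s_i},\qquad \kappa=1+\frac d6-\sum\mu_i .
\end{equation}

\begin{definition}
A model is a pair $(a,b)$ such that $M_1$ is flat and $j_0$ is not constant, taken up to the scalings $(a,b)\mapsto(c^{-2}a(cs),c^{-3}b(cs))$.
\end{definition}

\begin{theorem}\label{modelsTH}
There are exactly 27 models:
$$
\begin{array}{r|l|l|l|c}
&a&b&\text{special points}&\kappa\\ \hline
1&3&s&\tN_1\tN_1&4/3\\
2&3s-24&32-12s&\tN_1\tN_2&3/2\\
3&3s-9&s^2/4-6s+9&\tN_1\tN_3&5/3\\
4&-3&6-4s&\tI_1\tN_1&5/6\\
5&3s-6&8-6s&\tI_1\tN_1\tN_1&1\\
6&-3s&8-6s&\tI_1\tN_2&1\\
7&5s-8&2(s^2-14s+16)/3&\tI_1\tN_1\tN_2&7/6\\
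8&(9-24s)/5&(234-168s-16s^2)/25&\tI_1\tN_3&7/6\\
9&5-8s&2(8s^2-4s-1)/3&\tI_3\tN_1&1/6\\
10&3s-24&64-8s&\tT_2^+\tN_1&7/6\\
11&3s-9&(s-3)(s-12)/3&\tT_2^+\tN_2&4/3\\
12&s-5&2(s-5)^2/15&\tT_3^+\tN_1&7/6\\
13&3s&-4s&\tT_2^-\tN_1&5/6\\
14&3s&s^2/2-2s&\tT_2^-\tN_2&1\\
15&3s&s^2&\tT_3^-\tN_1&2/3\\
16&3s-6&4-2s&\tI_1\tT_2^+&2/3\\
17&-3s&2s&\tI_1\tT_2^-&1/3\\
18&5s-8&2(5s-8)(s-4)/9&\tI_1\tT_2^+\tN_1&5/6\\
19&3(s-3)/2&(s-3)^2/2&\tI_1\tT_3^+&2/3\\
20&-3s&4s-2s^2&\tI_1\tT_2^-\tN_1&1/2\\
21&-3s&2s^2&\tI_1\tT_3^-&1/6\\
22&-3s&s^2+s&\tI_2\tT_2^-&0\\
23&-3&2s&\tI_1\tI_1&1/3\\
24&3-3s&-2&\tI_1\tI_1\tN_1&1/2\\
25&9-6s&-2s^2+6s-18&\tI_1\tI_1\tN_2&2/3\\
26&3s-6&6s-4&\tI_1\tI_2&0\\
27&6s-9&-s^2+12s-9&\tI_1\tI_3&-1/3
\end{array}
$$
\end{theorem}

The proof is in the Appendix. Up to monomial substitutions, these are the equations 2)--26) of \cite[Theorem 6]{Ac}; the models 15 and 21 arise from 1 and 23 by $y\mapsto\sqrt y$.

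For a model we put $\epsilon=1-d/6$. If $d=2$ or $4$, then $j_0(\infty)=0$ and we put $e=3$. If $d=3$, then $j_0(\infty)=1$ and we put $e=2$. The equation $M_w$ is holomorphic iff $w\ge1/\epsilon$ and $w$ is an integer or, for the models 1 and 23, half an odd integer. Such weights are called {\bf admissible}.

\subsection{The principal part of a germ}

Let (\ref{cub}) have $A(0)=B(0)=0$. Give $x,y$ the weights $1,w$. Choose the largest $w$ for which $A$ and $B$ have no terms of weight less than $2w-2$ and $3w-3$, respectively. Then $w>1$, and $w=\infty$ means that $y^2\mid A$ and $y^3\mid B$. For finite $w$, the terms of exactly these weights form an equation $M_w$ with $(a,b)\neq0$, the {\bf principal part}. The roots satisfy
\begin{equation}\label{slope}
p_i=O\bigl(\max(|x|^{w-1},|y|^{1-1/w})\bigr).
\end{equation}
Comparing Puiseux exponents, we see that a curve through the origin whose slope obeys (\ref{slope}) has the form $y=O(x^w)$. For $w=\infty$ it is the line $y=0$. By Lemma \ref{polar} this applies to all polar curves of $j$.

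For finite $w$ put $x=t^N$ and $y=x^ws$, with $N$ sufficiently divisible. A neighbourhood of a large disc in the line $L=\{t=0\}$ is called the {\bf horn}. In terms of $\hat p=p/(wx^{w-1})$ the equation reads
$$\hat p^3+\hat A\hat p+\hat B=0,\qquad x\frac{ds}{dx}=w(\hat p-s),$$
where $\hat A=a(s)+O(t)$ and $\hat B=b(s)+O(t)$ are holomorphic. For 1-forms and vector fields, $O(t)$ will mean $t$ times a holomorphic combination of $dt/t,ds$, or of $t\partial_t,\partial_s$.

Suppose $D_0\not\equiv0$, and let $L^*$ be $L$ without the special points. A superscript $0$ refers to $M_w$. Solving (\ref{system}) near $L^*$ gives $\gamma=\gamma^0+O(t)$. Hence $M_w$ is flat and, with a suitable constant factor,
\begin{equation}\label{approx}
k=k^0(1+O(t)),\qquad du=du^0+x^{w\kappa}O(t).
\end{equation}
In particular $du$ and $du^0$ have the same monodromy.

The branches $s=\varsigma_l(t)$ of $\Delta$ that tend to a special point $s_0$ form its {\bf cluster}. Their orders $n_l$ add up to the order of $s_0$, so Lemma \ref{types} applies to them. By the residue theorem their residues $\mu_l$ add up to the residue of $s_0$. By Hartogs' theorem, on the lines $t={\rm const}$ near $(0,s_0)$ we have
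\begin{equation}\label{cluster}
du_1=x^{w\kappa}\cdot\text{unit}\cdot(\hat p_2-\hat p_3)\prod_l(s-\varsigma_l)^{-\mu_l}ds\quad\text{and cyclically.}
\end{equation}

\begin{lemma}\label{triple}
If $s_0$ has type $\tT$, then its cluster contains no polar curve of $j$.
\end{lemma}
{\it Proof:} A polar branch is an integral curve, so $s_0$ is a root $\hat p$ at $(0,s_0)$. Thus $s_0=0$, the type is $\tT_n^-$, and $(\sum n_l,\sum\mu_l)$ is $(2,\frac23)$, $(3,1)$ or $(4,\frac43)$. Polar branches have residues in $\frac12\mathbb Z$. This leaves only the clusters
$$\tI_2\tN_1,\quad\tI_1\tI_1\tN_1\quad(n=3),\qquad\quad\tI_2\tT_2^+,\quad\tI_1\tI_1\tT_2^+\quad(n=4).$$
In these cases $\kappa\ge1/6$ by (\ref{kappa}).

$\bullet$ {\it There is a branch $\tI_2$.} By Lemma \ref{types}, $du$ has a non-zero constant residue along it. The roots $\hat p_i$ are bounded. If there is a branch $\varsigma_0$ of type $\tT_2^+$, they are even $O(|s-\varsigma_0|^{1/3})$, since $\hat A$ and $\hat B$ vanish there. So by (\ref{cluster}) the residue is $O(x^{w\kappa})$ and tends to zero, a contradiction.

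$\bullet$ {\it There are two branches $\varsigma_1,\varsigma_2$ of type $\tI_1$.} On $\varsigma_l$ the double root is $\pi_l=\varsigma_l+\frac xw\frac{d\varsigma_l}{dx}$, so $\hat A=-3\pi_l^2$ and $\hat B=2\pi_l^3$ there. Let $Z(t,s)$ be the function, affine in $s$, that equals $\pi_l$ on $\varsigma_l$. The quotient $(\pi_1-\pi_2)/(\varsigma_1-\varsigma_2)$ is holomorphic in $t$. So $Z$ is holomorphic and $Z(0,s)=cs$.

If $n=3$, the function $\hat A+3Z^2$ has two zeros tending to $0$, whereas its limit $a+3c^2s^2$ has a simple zero. If $n=4$, then $a=0$, and $2Z\hat A+3\hat B$ has three zeros tending to $0$, whereas its limit $3b$ has a double zero. Both are impossible. \hfill$\Box$

\begin{proposition}\label{principal}
If a germ is not split, then $w$ is finite and the principal part is a model with an admissible weight.
\end{proposition}
{\it Proof:} A germ with a double root is split, so $A(0)=B(0)=0$. Write $j=J/\Pi$ with $J,\Pi$ coprime; both vanish at the origin. Where Lemma \ref{splitLM} applies with $j_*=\infty$, put $\ell=\log(X_y/Y_y)$ and $\Lambda=\partial_y\log Y_y$. Differentiating $X_x+p_3X_y=0$ and $Y_x+qY_y=0$ with respect to $y$ gives
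\begin{equation}\label{transport}
\ell_x+p_3\ell_y+(p_3-q)_y+(p_3-q)\Lambda=0,\qquad \Lambda_x+(q\Lambda)_y+q_{yy}=0 .
\end{equation}
Also $2\ell=-\log j+{\rm const}+O(1/j)$. We exclude three cases.

$\bullet$ {\it Case $w=\infty$.} Then $\Pi=y^n$. Near a point $(x,0)$ with $x\ne0$, formulas (\ref{qformula}) give $p_3=\pi(x)y^m+\dots$ and $q=-\frac12\pi(x)y^m+\dots$, with $m\ge1$. Here $\pi^2$ is the coefficient of $y^{2m}$ in $-\frac43A$, so $\pi$ is bounded as $x\to0$. By the first equation (\ref{transport}), $y^m\Lambda$ is holomorphic. By the second, $\Lambda_x$ is holomorphic, so $y^m\Lambda$ is constant on $y=0$. The first equation on $y=0$ now reads $J_x/J={\rm const}\cdot\pi(x)$. This contradicts $J(0,0)=0$.

$\bullet$ {\it Case $D_0\equiv0$.} The principal part is $(p-cx^{w-1})^2(p+2cx^{w-1})$ with $c\ne0$. Since $J$ divides $A^3$, its weighted initial form is a multiple of $x^l$ with $l>0$. The initial form $\Pi_0$ of $\Pi$ is not divisible by $x$, because the polar curves lie in the horn. At generic points of $L$ we have $j=\infty$, and the leading terms of $p_3$, $q$ and $2d\ell$ are
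$$-2cx^{w-1},\qquad cx^{w-1},\qquad d\log\Pi_0-l\,dx/x .$$
By the first equation (\ref{transport}), $\Lambda$ has a rational leading term of weight $-w$, possibly zero. By the second, this term is ${\rm const}/(y-cx^w/w)$. So among the leading terms of the first equation, only $-l/(2x)$ has a pole along $x=0$. This is impossible.

$\bullet$ {\it Case $j_0$ is a finite constant.} All special points have type $\tT$. By Lemma \ref{triple}, $j$ has no polar curve, a contradiction. \hfill$\Box$

\begin{lemma}\label{single}
For a non-split germ, each cluster is a single branch of the same type as its special point, except possibly at the point $\tI_3$ of the model 9.
\end{lemma}
{\it Proof:} The type of a single branch is determined by its order and residue, so it suffices to show that there is only one branch. This is clear if $n=1$. A point $\tT_n$ of a model has $n\le3$, and by Lemma \ref{triple} all its branches have order at least 2.

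Now let $s_0$ have type $\tN_n$ or $\tI_n$, $n\ge2$. Near $(0,s_0)$ the rescaled slopes $\hat p_3$ and $\hat q$ are holomorphic and distinct. Each branch is a leaf of one of them, namely of the one, $\pi$, that has the value $s_0$ at $(0,s_0)$. If $\delta$ is the difference of two branches, then
$$\frac x\delta\,\frac{d\delta}{dx}\to w\beta,\qquad\text{where }\beta=\pi_s(0,s_0)-1 .$$
Since $\delta\to0$, we must have $\beta>0$.

The number $\beta$ depends only on the model. If $\kappa\ne0$, the foliation in question has the first integral $x^{w\kappa}(s-s_0)^\nu\cdot\text{unit}$ in $M_w$, so $\beta=-\kappa/\nu$. By the table this is positive only for the point $\tI_3$ of the model 9, where $\beta=1/3$. If $\kappa=0$, the type is $\tI_2$, and (\ref{qformula}) gives $\beta=-1-a'/(6s_0)$. This equals $-1/2$ for the model 22 and $-3/4$ for the model 26. \hfill$\Box$

\section{Non-split germs}

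\subsection{Two surgeries}

Fix a model, an admissible weight $w=w_2/w_1$ in lowest terms, and the constant factor in $u^0$. If $\kappa\ne0$ we take $u^0=x^{w\kappa}\bar u(s)$; its monodromy is linear. If $\kappa=0$ we have $u^0=c\log x+\bar u(s)$ with a constant vector $c$.

The complement of the horn is covered by the {\bf outer region} $y=r^{w_2}$, $x=r^{w_1}\rho$, $|\rho|<\rho_0$. For small $\rho_0$, Lemma \ref{splitLM} applies to $M_w$ in this region with $j_*=j_0(\infty)$. Along $x=0$ the function $Y_y$ is a unit and $X_y=0$. The differences of the roots have order $w\epsilon-1$ in $x$, and so has $X_x$. By homogeneity there are coordinates $\zeta,\eta$ on the outer region in which
\begin{equation}\label{outer}
Y=\eta^\kappa,\qquad X=\eta^{\kappa-\epsilon}\zeta^{w\epsilon}.
\end{equation}
If $\kappa=0$, read $\log\eta$ for $\eta^\kappa$ in the first formula, the constants being chosen accordingly. The ratios $\zeta/x$ and $\eta/y$ are single-valued functions of $s$, hence units in $1/s$. For the models 1 and 23 they are even.

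\begin{definition}
A profile is a series
$$\xi=x^{w\epsilon}\Bigl(1+\sum_{i\ge2}\xi_i(y)x^{-i}\Bigr),\qquad \xi_i\in\mathbb C\{y\},\quad {\rm ord}\,\xi_i>i/w,$$
such that $P=(\xi_x)^e$ is a polynomial in $x$ and the values of $y^{\kappa-\epsilon}\xi$ at its branch points do not depend on $y$.
\end{definition}

The zeros of $P$ are $o(y^{1/w})$, and the series converges beyond them. The value of $y^{\kappa-\epsilon}\xi$ at a branch point is $o(y^\kappa)$, so it vanishes if $\kappa\ge0$. As in Proposition \ref{periods} we conclude:

\smallskip
\noindent{\it For all models but 27, the profiles are exactly the functions $f^{1/e}$, where $f$ is a normalized polynomial of degree $l=ew\epsilon$ all of whose irreducible factors have multiplicity at least $e$.}

\smallskip
\noindent The conditions on the orders are automatic here, since the roots of such an $f$ are $O(y^{e/l})$ and $e/l>1/w$. The model 27 has further profiles, for instance the elliptic integral $\xi=2\int(x^3-y)^{1/3}dx$ with $w=6$.

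\medskip
{\bf Grafting a profile.} Remove the outer region from $M_w$. In its place glue the outer region of another $(x,y)$-plane, carrying the web $C(dY,dX)=0$ with
$$Y=y^\kappa\quad(\text{or }\log y),\qquad X=y^{\kappa-\epsilon}\xi .$$
The gluing map is $\eta=y$, $\zeta=\xi^{1/(w\epsilon)}$. By (\ref{outer}) it respects the webs.

\medskip
{\bf Elliptic modification.} This concerns only the model 9, whose point $\tI_3$ is $s=1$. Near it, $U=u^0_3$ and $V=u^0_1-u^0_2$ are $x^{w/6}$ and $x^{w/6}(s-1)^{-1/2}$ times units, and the web is $dU(dU^2-dV^2)=0$. So $U^{6/w}$ and $U^2V^{-2}$ are coordinates at $(x,s)=(0,1)$. Choose
$$Q(\pi)=4\pi^3-g_2\pi-g_3,\qquad\text{with } g_2=0\text{ unless }3\mid w,$$
and let $\wp(V)=V^{-2}+\frac{g_2}{20}V^4V^{-2}+\dots$ be the corresponding, possibly degenerate, Weierstrass function. Replace a neighbourhood of the point by a chart $(x',T)$ carrying the web
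\begin{equation}\label{elliptic}
dU\bigl(Q(\pi)\,dU^2-d\pi^2\bigr)=0,\qquad U=x'^{\,w/6},\quad\pi=T/U^2 .
\end{equation}
The gluing map is $T=U^2\wp(V)=U^2V^{-2}(1+O(x))$. It is single-valued by the condition on $g_2$. For $g_2=g_3=0$ nothing changes.

\medskip
We write $W(\xi)$, or $W(\xi,g_2,g_3)$ for the model 9, for the result of these surgeries on $M_w$.

\subsection{Normal forms and invariants}

\begin{theorem}\label{mainTH}
\begin{enumerate}
\item For every model, admissible weight and choice of data, $W(\xi)$ or $W(\xi,g_2,g_3)$ is a non-split hexagonal germ {\rm(\ref{binary})} with principal part $M_w$.
\item Every non-split hexagonal germ {\rm(\ref{binary})} is equivalent to one of these.
\item Two of them are equivalent iff they have the same model and the same weight, and their data correspond under a scaling of $x$ and $y$ that preserves $M_w$.
\end{enumerate}
\end{theorem}
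{\it Proof:} $\bullet$ {\it Existence.} Put $x=x_1^{w_1}$, $y=y_1^{w_2}$ and blow up the origin of the $(x_1,y_1)$-plane. The surgeries lift to regluings of a neighbourhood of the exceptional curve $\mathcal E$. These commute with the covering group $\mathbb Z_{w_1}\times\mathbb Z_{w_2}$, and they are the identity on $\mathcal E$ and on its normal bundle. So $\mathcal E$ remains a smooth rational curve of self-intersection $-1$, and it contracts to a smooth point \cite{Gr}. The group acts on the tangent plane at this point as before. Linearize the action and pass to the quotient. We obtain $(\mathbb C^2,0)$, with coordinates that agree with the old ones on each piece up to terms of higher weight.

On each piece, the coefficients of the cubic equation are those of $M_w$ plus terms of higher weight. For (\ref{elliptic}) this is seen by substitution. For the graft, $(dX/Y_y)^e$ is single-valued and bounded near the zeros of $P$, hence holomorphic for $r\ne0$. The claim holds on the overlap, and so on the whole piece by the maximum principle. The coefficients extend to the origin by Hartogs' theorem. The germ is not split because $j_0$ is not constant.

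\medskip
$\bullet$ {\it Reduction to normal form.} Let (\ref{cub}) be non-split. By Proposition \ref{principal} we may assume that its principal part is $M_w$ for a model from the table.

\smallskip
{\it Step 1. The abelian integrals can be chosen, in a unique way, to have the same monodromy as $u^0$ and to satisfy $u=u^0+x^{w\kappa}O(t)$ near $L^*$.}

If $\kappa\ge0$, integrate (\ref{approx}) from $t=0$. The result is unique, hence compatible with analytic continuation.

If $\kappa<0$, the model is 27. By Lemma \ref{single}, the complement of $L$ and $\Delta$ in the $(x,s)$-chart has fundamental group generated by two loops around the branches and a central loop around $L$. By Lemma \ref{types} the first two act on $u$ by affine reflections. Their mirrors are not parallel, because their product permutes the roots cyclically. Take the common point of the mirrors as origin. The central loop fixes it, so the monodromy is linear. In particular $u/x^{w\kappa}$ is single-valued around $L$, and termwise integration of (\ref{approx}) gives the claim.

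\smallskip
{\it Step 2. The horn.} Define a vector field $E$ by $E(u)=w\kappa u$ if $\kappa\ne0$, and by $E(u)=c$ if $\kappa=0$. By Step 1 it is single-valued, and $E=\frac1Nt\partial_t+O(t)$ near $L^*$. Leave aside the point $\tI_3$ of the model 9. We claim that for $t\ne0$ the field $E$ is holomorphic along each remaining branch.

Let $\kappa\ne0$. In the notation of Lemma \ref{types}, one flat coordinate is $\tau^\nu+c_0$, and it suffices to show that $c_0=0$. If $\nu\notin\mathbb Z$, this holds because the monodromy is linear. Otherwise the type is $\tN_2$ and $\kappa>0$. Then this flat coordinate is holomorphic across the branch and is $O(x^{w\kappa})$ by the maximum principle, so again $c_0=0$.

Let $\kappa=0$. Then $E$ is constant in flat coordinates and invariant under the monodromy. So it is $c_1\partial_\sigma$ for the types $\tI_1$ and $\tT_2^-$, and $c_1\partial_\sigma+c_2\tau\partial_\tau$ for $\tI_2$. The claim follows.

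By Hartogs' theorem $E/t$ is holomorphic at the special points too, and it is transverse to $L$. Hence there are unique coordinates $t'=t(1+O(t))$, $s'=s+O(t)$ in which $E=\frac1Nt'\partial_{t'}$. The function $u/t'^{Nw\kappa}$, or $u-Nc\log t'$ if $\kappa=0$, is a first integral of $E$. It equals $\bar u$ on $L$, so $u=u^0(t',s')$. By uniqueness these coordinates descend to the $(x,y)$-plane. They define an equivalence $\Psi$ from the horn of our germ to the horn of $M_w$.

\smallskip
{\it Step 3. The point $\tI_3$ of the model 9.} Put $U=u_3$ and $V=u_1-u_2$. All branches of the cluster have type $\tI$. So $U$ is holomorphic across them, $U/x^{w/6}$ is a unit, and $x'=U^{6/w}$ can replace $x$.

By the proof of Lemma \ref{single}, the foliation $dV=0$ is a node with eigenvalue ratio $w/3$. The Poincar\'e--Dulac theorem \cite{IY} gives a coordinate $T(x',s)$ in which it reads
$$x'\frac{dT}{dx'}=\frac w3T+c'x'^{\,w/3},$$
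with $c'=0$ unless $3\mid w$. If $c'\ne0$, every solution contains $\log x'$. But the branches of the cluster are solutions, so $c'=0$.

Thus $\pi=T/U^2$ is a first integral, and $dV^2=d\pi^2/Q(\pi)$ with $Q$ holomorphic. As $x'\to0$ along a ray, the images of the discs $x'={\rm const}$ exhaust the $\pi$-plane. So $Q$ is entire. On a fixed circle $|T|={\rm const}$ we have $V_T\asymp x'^{\,w/6}$ by Step 1, which gives $Q\asymp\pi^3$ at infinity. So $Q$ is a cubic polynomial.

Continuation around $x'=0$ shows that $Q$ is invariant under $\pi\mapsto e^{2\pi\sqrt{-1}\,w/3}\pi$, where in the exponent $\pi$ is the usual constant. Rescaling $T$ and, if $3\mid w$, adding a multiple of $U^2$ to it, we reach $Q=4\pi^3-g_2\pi-g_3$, with $g_2=0$ unless $3\mid w$. Since $V\to0$ as $\pi\to\infty$, we have $\pi=\wp(V)$. This is the elliptic modification.

\smallskip
{\it Step 4. The outer region.} It contains no polar curve of $j$. By the maximum principle on the discs $y={\rm const}$, the function $j$ is close to $j_0(\infty)$ there. So Lemma \ref{splitLM} applies, and on the overlap with the horn its $X,Y$ are the functions (\ref{outer}) composed with $\Psi$.

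A polar curve of $d\log Y_y$ would be a branch of $\Delta$ of slope $q$. By (\ref{slope}) no such branch meets the outer region. So $Y$ is holomorphic on the universal cover of this region, whose fundamental group is generated by a loop in the overlap. Hence $Y/y^\kappa$, or $Y-\log y$, is single-valued. By Hartogs' theorem it extends to $r=0$, where it takes the same values as for $M_w$. Therefore $\eta$, defined by (\ref{outer}), is a coordinate on the whole outer region. We rename it $y$.

On the overlap, $X=y^{\kappa-\epsilon}\zeta^{w\epsilon}$. Apply Lemma \ref{sphere} to $\zeta/r^{w_1}$, with $r$ as the parameter. For $r=0$ this function is a coordinate on the $\rho$-disc. We get a new coordinate $x=r^{w_1}\rho'$ in which
$$\zeta=x\Bigl(1+\sum_{i\ge2}c_i(r)\rho'^{-i}\Bigr),\qquad c_i(0)=0 .$$
By uniqueness, $c_i(r)r^{iw_1}$ is a holomorphic function of $y$, and its order exceeds $i/w$. Put $\xi=\zeta^{w\epsilon}$. Since $\theta^e$ is holomorphic, $(\xi_x)^e$ is entire in $x$ and of polynomial growth, hence a polynomial. The values of $X$ at the branch points are constant, as in Proposition \ref{periods}. So $\xi$ is a profile.

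Steps 2--4 identify the punctured germ with the result of the surgeries. The identification extends to the origin by Hartogs' theorem.

\medskip
$\bullet$ {\it Uniqueness.} By Lemma \ref{triple} and Step 4, $j$ extends continuously to $L$ and to $r=0$, with the values $j_0(s)$. So the curves along which $j$ has a limit other than $0,1,\infty$ are of the form $y=sx^w+o(x^w)$, and the limit is $j_0(s)$.

Let $(x',y')$ be an equivalence between two reduced non-split germs. It preserves the limits of $j$. So for generic $s$ it maps $y=sx^w$ to a curve $y'\sim s'x'^{\,w'}$, where $s'$ varies with $s$. It also preserves the triple direction, so $x'$ contains the monomial $x$ and $y'$ contains the monomial $y$. The initial form of $y'$ has weight $w'$ and depends on $y$. This forces $w'=w$ and
$$x'=\alpha x+\dots,\qquad y'=\beta y+\delta x^w+\dots,$$
where the dots have higher weight. The leading terms carry one principal part to the other. Both are reduced, so $\delta=0$. Hence the models coincide, and the scaling $(\alpha x,\beta y)$ preserves $M_w$.

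The constructions in Steps 1--4 are unchanged by maps equal to the identity up to terms of higher weight, and they commute with these scalings. Applied to $W(\xi,g_2,g_3)$, they return $\xi,g_2,g_3$. This proves one implication in 3, and the other is clear. \hfill$\Box$

\begin{corollary}\label{explicit}
For the 24 models other than 4, 9 and 27, the non-split germs are, up to equivalence, exactly the webs
$$dy^3+a(y/F)\,dy\,dF^2+b(y/F)\,dF^3=0 .$$
Here $F=\sqrt f$ for the models 1 and 23, and $F=f$ for the others, where $f$ is a normalized polynomial of positive degree all of whose irreducible factors have multiplicity at least $e$. The polynomial $f$ is unique up to the scalings that preserve $M_w$.
\end{corollary}
{\it Proof:} The degree $l=ew\epsilon$ equals $2w$ for the models 1 and 23, and $w$ for the others. In the outer region of $M_w$, the functions $y$ and $x^l$ are therefore holomorphic functions of $\eta$ and $\zeta^l$. For our germ, $\zeta^l=\xi^e$ is holomorphic in the whole outer region. So $y\circ\Psi$ and $f=x^l\circ\Psi$ extend to a punctured neighbourhood of the origin, and hence to the origin. Their initial forms are $y$ and $x^l$.

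Take the first as the coordinate $y$. Lemma \ref{kostov}, applied to $f_x\,dx$, turns the second into a normalized polynomial. Its factors have the same multiplicities as those of $\xi^e$. Conversely, the condition on the multiplicities makes the displayed form holomorphic, with principal part $M_w$. Uniqueness follows from that of $\Psi$ and from Lemma \ref{kostov}. \hfill$\Box$

\medskip
Example \ref{expull} is the model 23 with $f=(x^2+\varphi(y))^3$.

\begin{corollary}\label{symcor}
A non-split germ has a non-zero infinitesimal symmetry iff it is equivalent to some $M_w$. Its Chern connection form is holomorphic iff it is equivalent to $M_{1/\epsilon}$ for one of the models 1, 2, 3.
\end{corollary}
{\it Proof:} A symmetry vanishes at the origin, which is an isolated non-split point. An automorphism equal to the identity up to higher weight preserves $u$, so it is the identity. Hence the flow of a symmetry gives a one-parameter group of scalings $(\alpha x,\alpha^wy)$ preserving the data. These scalings replace $\xi_i(y)$ by $\alpha^{-i}\xi_i(\alpha^wy)$ and $(g_2,g_3)$ by $(\alpha^{2w/3}g_2,\alpha^wg_3)$. Since ${\rm ord}\,\xi_i>i/w$, the data must be trivial.

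In the outer region $k\asymp Y_y/(p_1-p_2)$ is unbounded along the zeros of $P$. So $\gamma$ is holomorphic iff all special points have type $\tN$ and $\deg P=0$. The latter means $w\epsilon=1$ and $\xi=x$. \hfill$\Box$

\section{Concluding remarks}

\subsection{Holomorphic Chern connection}
The three germs in Corollary \ref{symcor} are the forms 2)--4) of \cite[Theorem 9]{Ac}. Thus for non-split germs the symmetry assumed there is automatic.

For split germs with $j(0)\ne\infty$ we have $k\asymp\phi\,(y^mP)^{-1/e}$. So $\gamma$ is holomorphic iff $P=1$ and $\phi=y^{m/e}\cdot\text{unit}$. In suitable coordinates, and with $r=m/e$, this means
$$Y=y^{1+r},\qquad X=X_0(y)+y^{2r}x .$$
These elementary formulas cover the forms 5)--8) of that theorem, which are written there with the tangent and with Legendre functions.

\subsection{What is not done}
In case 3 of Proposition \ref{periods}, and for the profiles of the model 27, the coefficients of $P$ are constrained by the constancy of periods. We have not parametrized these families explicitly. For split germs we have reduced the equivalence problem to the maps in Theorem \ref{splitTH}, but we have not normalized the function $\psi$. Forms (\ref{binary}) all of whose coefficients vanish at the origin lie outside the class considered here and in \cite{Ac}.

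\section{Appendix: proof of Theorem \ref{modelsTH}}

Write $a=a_0+a_1s$, $b=b_0+b_1s+b_2s^2$ and $m=\sum\mu_i$. As $j_0$ is not constant, $a$ and $b$ are non-zero. So there is at most one point $\tT_n$, and it has $n\le3$, with $n=3$ only if $d=4$.

At a point $s_i$ of type $\tI_n$ we have $(a,b)=(-3s_i^2,2s_i^3)$ with $s_i\ne0$. If $n\ge2$, then also $b'=-s_ia'$ there. A point $\tI_2$ forces $\kappa=0$, since the residue of $du$ along it is invariant under scaling. The leading terms of the first equation (\ref{homsys}) give
\begin{equation}\label{lead}
(d/3-1)a_1+(3m-4)b_2=0 .
\end{equation}
The poles of $H$ are zeros of $2sa+3b$. If this polynomial vanishes identically, the first equation (\ref{homsys}) makes $a$ a monomial, and $D_0=4a^2(a+3s^2)$ has two zeros. So $H$ has at most two poles.

\medskip
$\bullet$ {\it No pole.} Besides (\ref{lead}), system (\ref{homsys}) gives
$$6b_1=d\,a_0,\qquad(6-3d)b_1=4a_1^2,\qquad 3d\,b_0=-4a_0a_1 .$$
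For $d=2,3,4$ we obtain the models 1, 2, 3.

\medskip
$\bullet$ {\it One pole $s_0$, with residue $\mu$.} Let $\alpha_i,\beta_i$ be the Taylor coefficients of $a,b$ at $s_0$. Besides (\ref{lead}) we get
$$
\begin{aligned}
&(2\mu-1)s_0\alpha_1+(3\mu-2)\beta_1+\tfrac d3\alpha_0=0,\\
&(9\mu-3)s_0\beta_1-(4\mu-2)\alpha_0\alpha_1+\tfrac{3d}2\beta_0=0,\\
&(9\mu-6)s_0\beta_2+(\tfrac{3d}2-3)\beta_1+2(1-\mu)\alpha_1^2=0 .
\end{aligned}
$$
For type $\tI$, scale so that $s_0=1$, $\alpha_0=-3$, $\beta_0=2$. For $\tI_1$ we find $\beta_1=-2d$. Then $d=2$ gives the model 4. For $d=3$ we get $\alpha_1^2=9$, that is, the models 5 and 6. For $d=4$ we get $5\alpha_1^2-\alpha_1=120$, that is, the models 7 and 8.

For $\tI_n$ with $n\ge2$ we have $\beta_1=-\alpha_1$ and $(1-\mu)\alpha_1=d$. The last equation then holds only for $n=3$, $d=4$, which is the model 9.

For type $\tT$ we have $\alpha_0=\beta_0=0$ and $\alpha_1\ne0$. In addition $\beta_1=0$ for $\tT_3^\pm$, and $s_0=0$ for $\tT_n^-$. For each of the six possible combinations of type and $d$, the equations determine the remaining coefficients from $\alpha_1$. We obtain the models 10--15.

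\medskip
$\bullet$ {\it Two poles.} At least one has type $\tI$. Put one of lowest order at $s=1$, with residue $\mu$. Let the other be $s_1$, with residue $\mu_1$. By (\ref{lead}), $b_2=\vartheta a_1$, where $\vartheta=0$ for $d\le3$ and $\vartheta=1/(12-9m)$ for $d=4$. The value $m=4/3$ does not occur for $d=4$: it would require both a point $\tT$ and $a_1=0$. The values of $a,b$ at the two poles now determine $a,b$ in terms of $s_1$. We evaluate the first equation (\ref{homsys}) at $s=1$.

If $s_1$ has type $\tT$, the result is
$$a_1=3d-18\mu_1+9\vartheta(3\mu-2),\qquad s_1=1+3/a_1 .$$
The possibilities are $\tI_1\tT_2^\pm$ with $d=3$ or $4$, and $\tI_1\tT_3^\pm$ and $\tI_2\tT_2^-$ with $d=4$. They give the models 16--22.

If $s_1$ has type $\tI$, then $\mu=1/2$, because $\tI_2\tI_2$ would have $\kappa\ne0$. The result is
$$(2+3\vartheta)s_1^2+2s_1+8-3\vartheta-12(1-\kappa)=0 .$$
For $\tI_1\tI_1$ and $d=2$ we get $s_1=-1$. For $d=3$ and $d=4$ the two roots are reciprocal and correspond to exchanging the poles. These are the models 23--25. For $\tI_1\tI_2$ the condition $\kappa=0$ gives $d=3$, and then $s_1=-2$, which is the model 26. For $\tI_1\tI_3$ the roots are $-3$ and $5/3$. The second violates $b'=-s_1a'$, and the first gives the model 27.

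\medskip
Substitution shows that all 27 pairs satisfy (\ref{homsys}), with $H$ and $\kappa$ given by (\ref{kappa}). They are distinct because their special points have different types. \hfill$\Box$

\end{document}
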